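\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fr}{\mathfrak r}
\newcommand{\CC}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf N=1 Fixed Points from Nilpotent Pairs\\ and their Supergravity Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we classify the supersymmetric $AdS_5$ vacua of every
half-maximal gauged supergravity that has a fully supersymmetric one.
They are labelled by commuting pairs of nilpotent elements of the flavor
algebra. We show that their central charges are exactly those which
$a$-maximization assigns to deformations of an $N=2$ theory by masses,
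Higgs branch expectation values and Coulomb branch operators. The ratio
$27/32$ of the mass deformed $N=4$ theory is one case of a general formula,
and infinitely many of the vacua are new.
\end{abstract}

\section{Introduction}

A relevant deformation of a superconformal field theory may end at another
one. If the original theory has a supergravity dual \cite{maldacena}, the new
fixed point should appear as a second anti-de Sitter vacuum, with central
charge proportional to the cube of its radius \cite{hs}. A basic example is
the vacuum found by Khavaev, Pilch and Warner \cite{kpw}. Karch, L\"ust and
Miemiec \cite{klm} identified it with the Leigh--Strassler fixed point \cite{ls}
of $N=4$ Yang--Mills theory with one massive adjoint, by matching the
symmetries and the ratio $c_{IR}/c_{UV}=27/32$. The flow was constructed in
\cite{fgpw} and extended to orbifolds in \cite{cgwz}. Tachikawa and Wecht
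\cite{tw} showed that the same ratio arises for a large class of $N=2$ theories.

The natural bulk setting for deformations of an $N=2$ theory is half-maximal
gauged supergravity \cite{sw,ltz}. Bobev, Cassani and Triendl \cite{bct}
derived its conditions for vacua with eight supercharges and solved them in
two models. The resulting fixed points come from a Coulomb branch operator,
an $SU(2)$ Higgsing, or both; see also \cite{dk,karn}. To our knowledge the
general solution has not been given.

The aim of this letter is to give it, for any number of vector and tensor
multiplets and any gauging, compact or not, that admits a vacuum with sixteen
supercharges. Each supersymmetric vacuum comes with two positive numbers
$r_1+r_2=2$ and two elements of the complexified flavor algebra obeying
\begin{equation}
[u_1,u_2]=0,\qquad [h,u_i]=r_iu_i,\qquad
h:=[u_1,u_1^\dagger]+[u_2,u_2^\dagger],
\label{pair}
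\end{equation}
and its central charge is
\begin{equation}
\frac{c_{IR}}{c_{UV}}=a(r,h):=\frac{27}{32}\,r_1\left(r_2^2-|h|^2\right).
\label{afun}
\end{equation}
We determine exactly which solutions of (\ref{pair}) occur. For compact gauge
groups we also obtain all the scalar expectation values. The fixed point of
\cite{klm} is $r_1=r_2=1$, $u_1=u_2=0$. Apart from that same fixed point seen
in a different $N=2$ frame, we know of no earlier vacuum with $u_1\neq0$.

In section 2 we show that $a$-maximization leads to (\ref{pair}), and we give
examples. In section 3 we solve the supergravity conditions and find the same
answer. Tachikawa \cite{tachikawa} explained why a given supersymmetric vacuum
extremizes $a$. What we add is the determination of which vacua exist.

\section{The conformal theories}

Consider an $N=2$ theory whose central charges are large and equal to $c_0$ at
leading order. Let $F$ be its flavor group, $\ff$ the Lie algebra of $F$, and
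$\mu$ the moment map operator. Let $\cQ$ be a finite set of positive numbers
$q=\Delta-1$, where $\Delta$ runs over the dimensions of a chosen set of Coulomb
branch operators ${\cal O}_\Delta$. We take the $q$ rational; this is used only
in the proof of Theorem 1(b).

We deform the theory by
\begin{equation}
\delta{\cal W}=\tr(m\mu)+b\,{\cal O}_\Delta,\qquad
\langle\mu\rangle=v,\qquad [m,v]=0,
\label{deform}
\end{equation}
with $m,v\in\ff_\CC$. The last equation is the chiral ring relation imposed by
the mass. Nilpotent masses were studied in \cite{htvw,network} and Coulomb branch
deformations in \cite{xy}. Commuting nilpotent pairs are familiar from
\cite{ginzburg} and from $N=1$ punctures \cite{xie}.

\subsection{From $a$-maximization to nilpotent pairs}

The trial R-symmetry is
\[
R=\tfrac12r_1R_{N=2}+r_2I_3+h,\qquad r_1+r_2=2,
\]
with $h\in\ff_\CC$ hermitian. Recall that $\tr R_{N=2}I_3^2=2c_0$ when $a=c$.
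Define an invariant norm on $\ff_\CC$ by $\tr R_{N=2}h^2=-2c_0|h|^2$. For $SU(N)$
with flavor central charge $k$ this is $|u|^2=\kappa\tr uu^\dagger$, where
$\kappa=k/2c_0$. The other anomalies vanish at this order. Hence the trial
central charge $\frac9{32}\tr R^3$ of \cite{iw}, divided by $c_0$, is the
function (\ref{afun}).

The operator $\mu$ has $R_{N=2}=0$ and $I_3=1$, and ${\cal O}_\Delta$ has
$R_{N=2}=2\Delta$ and $I_3=0$. At the fixed point each term of (\ref{deform})
must either be invariant or scale away. Let $\ff_{\geq w}$ be the sum of the
eigenspaces of $\ad h$ with eigenvalue at least $w$. We call $(r,h)$
{\em compatible} with the deformation if $r_1\ge0$, $r_2\geq|h|$ and, for some
$g\in F_\CC$,
\begin{equation}
g\cdot m\in\ff_{\geq r_1},\qquad g\cdot v\in\ff_{\geq r_2},\qquad
qr_1\geq r_2\ \ \mbox{if }b\neq0 .
\label{compat}
\end{equation}
Let $a_*$ be the maximum of $a$ over compatible $(r,h)$.

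This is $a$-maximization with irrelevant terms allowed to drop out, in the spirit
of \cite{kutasov,cxy,bg}. As usual, it gives the infrared central charge only
if no other accidental symmetry contributes at leading order. Our theorems
concern $a_*$ and the supergravity equations, and do not rely on this assumption.

For a solution of (\ref{pair}) put
\[
A=r_2-|u_2|^2,\qquad B=|u_1|^2,\qquad D=r_2^2-|h|^2 .
\]
The identity $\langle[u,u^\dagger],h'\rangle=\langle[h',u],u\rangle$, valid for
hermitian $h'$, gives $D=r_2A-r_1B$. Define
\begin{equation}
\Omega=4A-3D=(3r_1-2)A+3r_1B .
\label{omega}
\end{equation}
We call a solution of (\ref{pair}) with $r_i>0$ and $r_1+r_2=2$ {\em admissible} if
\begin{equation}
D>0,\quad\mbox{and either}\quad\Omega=0,\quad\mbox{or}\quad
\Omega>0\ \mbox{ and }\ r_2/r_1\in\cQ .
\label{adm}
\end{equation}
Note that $D>0$ implies $A>0$.

\begin{theorem}
{\rm(a)} An admissible solution realizes the maximum $a_*$ for the deformation
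$m=u_1$, $v=u_2$. Here $b=0$ if $\Omega=0$, while $b\neq0$ and $q=r_2/r_1$ if
$\Omega>0$.

{\rm(b)} For every deformation with $a_*>0$ there is an admissible solution with
$a(r,h)=a_*$. Its pair $(u_1,u_2)$ is a limit of rescaled $F_\CC$-conjugates of
$(m,v)$.

{\rm(c)} The function $a$ takes finitely many values on admissible solutions.
\end{theorem}

To prove (a), let $(r',h')$ be compatible and put $D'=r_2'^2-|h'|^2$. We have
$F_\CC=PF$, where $P$ is the parabolic subgroup preserving the filtration of
$h'$. After conjugating $h'$ by $F$ we may therefore take $g=1$ in (\ref{compat}).
Then
\[
\langle h,h'\rangle=\sum_i\langle[h',u_i],u_i\rangle\geq\sum_ir_i'|u_i|^2 .
\]
The Cauchy--Schwarz inequality in Lorentzian signature gives
\[
\sqrt{DD'}\leq r_2r_2'-\langle h,h'\rangle\leq\Lambda:=r_2'A-r_1'B .
\]
By the inequality of arithmetic and geometric means,
\[
\frac{a(r',h')}{a(r,h)}\leq\frac{r_1'}{r_1}\frac{\Lambda^2}{D^2}
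\leq\frac1{27}\Big(\frac{r_1'}{r_1}+\frac{2\Lambda}{D}\Big)^3
=\Big(1-\frac{\Omega\,(r_1'-r_1)}{3r_1D}\Big)^3 .
\]
This is at most one, because either $\Omega=0$ or (\ref{compat}) forces
$r_1'\geq r_1$.

Next, conjugate $h$ into a fixed Cartan subalgebra. Compatibility then depends
only on $q$ and on which weight components of $g\cdot(m,v)$ are nonzero. There
are finitely many possibilities, and each defines a compact set of $(r,h)$.
Hence the maximum is attained whenever a compatible $(r,h)$ exists, and $a_*$
takes finitely many values as the deformation varies. Together with (a) this
proves (c).

For (b) we adapt Kempf's argument for optimal one-parameter subgroups
\cite{kempf}. Take a maximizer $(r,h)$ with $g=1$, and put $D=r_2^2-|h|^2>0$.
Let $\omega_0=(m_0,v_0,b_0)$ consist of the components of $(m,v,b)$ that saturate
(\ref{compat}). Let $L$ be the centralizer of $h$ in $F_\CC$. The group
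$\hat L=\CC^*\times\CC^*\times L$, or a finite cover of it, acts on $(m,v,b)$.
Its generator $\nu=(\nu_1,\nu_2,\nu_0)$ acts as
\[
(\ad\nu_0-\nu_1,\ \ \ad\nu_0-\nu_2,\ \ q\nu_1-\nu_2).
\]
The point $\omega_0$ is a limit of $(m,v,b)$ under the flow generated by
$(r_1,r_2,h)$.

Extend $a$ to a homogeneous function of degree zero by multiplying it by
$8/(r_1+r_2)^3$. Then $\theta=-d\log a$ is the real character
\[
\theta(\nu)=\Big(\frac32-\frac1{r_1}\Big)\nu_1
+\Big(\frac32-\frac{2r_2}{D}\Big)\nu_2+\frac2D\langle h,\nu_0\rangle .
\]
Suppose that a hermitian $\nu$ has non-negative weights on some point of
$\hat L\omega_0$. The unsaturated inequalities are strict, so $(r,h)+t\nu$ is
compatible, after normalization, for small $t>0$. Maximality gives
$\theta(\nu)\geq0$.

King's theorem \cite{king} says that, for a rational character $\theta$, this
property implies that the closure of $\hat L\omega_0$ contains a point at which
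the moment map equals $\theta$. At such a point $(m',v',b')$,
\begin{gather}
[m',m'^\dagger]+[v',v'^\dagger]=\frac{2h}{D},\nonumber\\
|m'|^2-q|b'|^2=\frac1{r_1}-\frac32,\qquad
|v'|^2+|b'|^2=\frac{2r_2}{D}-\frac32 .
\label{king}
\end{gather}
The conclusion also holds for our real $\theta$. Indeed, only finitely many sets
of weights occur, so the characters with the stated property form a rational
polyhedral cone. We approximate $\theta$ by rational points of this cone. The last
two components of the moment map bound $|v'|$, $|b'|$ and then $|m'|$, so a
subsequence of the corresponding points converges.

Now set $(u_1,u_2)=\sqrt{D/2}\,(m',v')$. This pair commutes and solves
(\ref{pair}). The last equation of (\ref{king}) becomes $|b'|^2=\Omega/2D$. Thus
$\Omega\geq0$, and $\Omega>0$ requires $b_0\neq0$, that is $q=r_2/r_1$. This
proves (b).

\subsection{Old and new fixed points}

If only one $u_i$ is nonzero, (\ref{pair}) describes an embedding of $su(2)$ in
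$\ff$. We then write $h=r_iJ$ and $\lambda=|J|$. By the Jacobson--Morozov theorem
such embeddings correspond to nilpotent orbits. Let us go through the cases.

\medskip\noindent(i)
For $u_1=u_2=0$ we have $\Omega=(3r_1-2)r_2$. The solution $r_1=2/3$ is the
undeformed theory, with $a=1$. Each Coulomb branch operator with $\Delta<3$ gives
$r_1=2/\Delta$ and
\[
a=\frac{27(\Delta-1)^2}{4\Delta^3}.
\]
For $\Delta=2$ this is the result of \cite{klm}. Turning on $u_2$ alone requires
$\lambda<1$ and multiplies these values by $1-\lambda^2$. These are the fixed
points whose duals were found in \cite{bct,dk,karn}.

\medskip\noindent(ii)
For $u_2=0$ and $q=r_2/r_1$ one finds $\Omega=r_1^2(2q-q^2+3\lambda^2)$. So every
nonzero nilpotent orbit gives an admissible solution with $\Omega=0$, whatever the
value of $\lambda$:
\begin{equation}
r_1=\frac2{2+s},\qquad a=\frac{9(1+s)}{2(2+s)^2},\qquad s=\sqrt{1+3\lambda^2}.
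\label{mass}
\end{equation}
Here $D=4A/3$ is automatically positive. This is the plain mass deformation of
\cite{htvw,network}. There is a further solution for each Coulomb branch operator
with $1+\lambda<\Delta<2+s$. This range can include operators with $\Delta>3$,
which are irrelevant in the undeformed theory.

\medskip\noindent(iii)
For $\ff=su(2)$ there is only one more case. If both $u_i$ are nonzero, they are
proportional and $r_1=r_2=1$. This needs $1\in\cQ$ and $\lambda<1$, and gives
$a=\frac{27}{32}(1-\lambda^2)$.

The $N=4$ theory has $\ff=su(2)$ and $\lambda=1$. With $\cQ=\{1\}$ it has exactly
two nontrivial solutions: (i) with $\Delta=2$, and (\ref{mass}) with $s=2$. Both
give $27/32$. They must agree, since one gives a mass to the adjoint in the vector
multiplet and the other to an adjoint in the hypermultiplet.

\medskip\noindent(iv)
For $\ff=su(N)$, take a Young diagram with $N$ boxes $(i,j)$ as a basis of
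$\CC^N$. Let $u_1$ and $u_2$ shift $i$ and $j$ by one, with matrix element
$e^{(\sigma_y-\sigma_x)/2}$ on the edge from box $x$ to box $y$. These matrices
commute. Let $w_x$ be $r_1i+r_2j$ minus its mean over the diagram. Then
(\ref{pair}) says that $h={\rm diag}(w_x)$, or equivalently that $\sigma$ is a
critical point of the convex function
\[
\Phi(\sigma)=\sum_{x\to y}e^{\sigma_y-\sigma_x}-\sum_xw_x\sigma_x .
\]
{\em A solution exists if and only if $\sum w_x<0$ on every proper nonempty Young
subdiagram.} Necessity follows by summing the equations over a subdiagram. For
sufficiency, move $\sigma$ in a nonconstant direction. If the direction increases
along some edge, an exponential makes $\Phi$ diverge. Otherwise its upper level
sets are subdiagrams, and the linear term makes $\Phi$ diverge. So $\Phi$ has a
minimum.

\medskip\noindent(v)
For example, take the boxes $(0,0),(1,0),(2,0),(0,1)$ in $su(4)$. With $q=r_2/r_1$
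the criterion is $1<q<3$, and
\[
|u_1|^2=\tfrac14\kappa r_1(11-3q),\qquad |u_2|^2=\tfrac34\kappa r_1(q-1).
\]
The equation $\Omega=0$ becomes
\[
(4-3\kappa)q^2-(8-18\kappa)q-39\kappa=0 .
\]
For every $0<\kappa<1$ it has a root in $(2,3)$, and there $D=4A/3>0$. At
$\kappa=1/2$ the solution is
\begin{gather*}
u_1=\tfrac13(E_{21}+\sqrt3E_{32}),\qquad u_2=\tfrac{\sqrt6}3E_{41},\qquad
h=\tfrac19{\rm diag}(-7,-2,3,6),\\
(r_1,r_2)=(\tfrac59,\tfrac{13}9),\qquad a=\tfrac{25}{36}.
\end{gather*}
Since $[u_1,u_2^\dagger]\neq0$, this fixed point does not come from two commuting
$su(2)$ subalgebras.

\section{The supergravity vacua}

We now turn to half-maximal supergravity with scalar manifold
\[
SO(1,1)\times\frac{SO(5,n)}{SO(5)\times SO(n)}
\]
and embedding tensor $(f_{MNP},\xi_{MN},\xi_M)$ \cite{sw}. Our only assumption is
that there is an $AdS_5$ vacuum with sixteen supercharges. This implies $\xi_M=0$
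\cite{ltz}.

Give $V=\mathbb R^{5,n}$ the scalar product $u\cdot v$ with five positive
directions. Define a bracket and an antisymmetric operator $X$ by
\[
[u,v]\cdot w=f(u,v,w),\qquad Xu\cdot v=-\sqrt2\,\xi(u,v).
\]
The quadratic constraints say that $V$ is a Lie algebra and that the image of $X$
is central. A point of the scalar manifold is a number $\Sigma>0$ together with a
positive five-plane $\Pi$. These planes carry a fixed continuous orientation, and
$e_1,\dots,e_5$ denotes an oriented orthonormal frame of $\Pi$.

\subsection{The vacuum equations}

We first recast the conditions of \cite{bct}. Put
\[
\alpha_{mn}=\Sigma^2Xe_m\cdot e_n,\qquad
\beta_{mn}=\tfrac16\Sigma^{-1}\varepsilon_{mnpqr}f(e_p,e_q,e_r).
\]
The gravitino shift matrix is $\frac1{12}(\alpha+2\beta)_{mn}\Gamma_{mn}$. The
dilatino shift is proportional to $(\alpha-\beta)_{mn}\Gamma_{mn}$. The gaugino
shift along a vector $\ell\perp\Pi$ is proportional to\footnote{We take
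$\Gamma_1\cdots\Gamma_5=1$. The relative sign in the gaugino shift is tied to this
choice. It is the one for which the gaugino shift is the gradient of the
superpotential $W=\frac16[(\alpha+2\beta)_{12}+(\alpha+2\beta)_{34}]$, as
supersymmetry requires.}
\[
\Sigma^2(Xe_m\cdot\ell)\,\Gamma_m+\Sigma^{-1}([e_m,e_n]\cdot\ell)\,\Gamma_{mn}.
\]
A vacuum has at least eight supercharges if and only if there is a symplectic
doublet of $USp(4)$ spinors which the gravitino shift preserves and the other two
shifts annihilate. The gravitino shift has eigenvalues $\pm iW$ on the doublet,
and the radius is $1/W$.

Choose the frame so that the doublet is the eigenspace $\Gamma_5=-1$. On it
$\Gamma_{12}=\Gamma_{34}$, so only self-dual two-forms on $e_5^\perp$ act. Separate
each shift into the parts that commute and anticommute with $\Gamma_5$. The
gravitino and dilatino conditions say that $\alpha_{m5}=\beta_{m5}=0$ and that
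$\alpha$ and $\beta$ have the same self-dual part. We rotate this part into the
direction $e_1\wedge e_2+e_3\wedge e_4$. Adding the gaugino condition, we obtain
\begin{gather}
Xe_5=0,\qquad [Z_1,Z_2]=0,\qquad XZ_1\cdot Z_2=0,\nonumber\\
[e_1,e_2]+[e_3,e_4]=2W\Sigma\,e_5,\qquad
Xe_1\cdot e_2+Xe_3\cdot e_4=2W\Sigma^{-2},\label{susy}\\
(\Sigma^2X+2\Sigma^{-1}\ad e_5)\,\Pi\subset\Pi,\nonumber
\end{gather}
where $W>0$, $Z_1=(e_1-ie_2)/\sqrt2$ and $Z_2=(e_3-ie_4)/\sqrt2$.

On $V_\CC$ write $(u,v)=u\cdot\bar v$ and $u^\dagger=-\bar u$. Define
\[
Q=-iX,\qquad x=\frac{\Sigma^2}{3W},\qquad K=-\frac{2i\,e_5}{3W\Sigma},\qquad
R=xQ+\ad K .
\]
The operator $R$ preserves the vacuum and generates its R-symmetry. An
anti-self-dual rotation of the frame diagonalizes it, and (\ref{susy}) becomes
\begin{gather}
QK=0,\qquad [Z_1,Z_2]=0,\qquad QZ_1\cdot Z_2=0,\qquad RZ_i=r_iZ_i,\nonumber\\
\sum_i[Z_i,Z_i^\dagger]=\frac{4K}{3(K,K)},\qquad
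x\sum_i(QZ_i,Z_i)=\frac23 .
\label{vac}
\end{gather}
Since $([Z,Z^\dagger],K)=([K,Z],Z)$, these equations imply $r_1+r_2=2$.
Conversely, a solution with $x>0$ and $(K,K)>0$ determines $\Sigma$ and $W$ by
\begin{equation}
W^{-3}=\tfrac{27}4\,x\,(K,K),\qquad \Sigma^2=3Wx .
\label{radius}
\end{equation}

\subsection{The possible gaugings}

At a vacuum with sixteen supercharges, $X$ preserves $\Pi$ and has rank two on it.
Its kernel in $\Pi$ is an $su(2)$ subalgebra \cite{ltz}. Hence $X$ is elliptic, by
which we mean diagonalizable with imaginary eigenvalues, and
\[
V=T\oplus\fg,\qquad T={\rm im}\,X,\qquad \fg=\ker X .
\]
The central ideal $T$ contains an $X$-invariant positive two-plane $T_+$. The ideal
$\fg$ has three positive directions. Let $\ff$ be a maximal negative definite ideal
of $\fg$, and let $\fg_0$ be its orthogonal complement in $\fg$. Then $\ff$ is
compact and $\fg=\fg_0\oplus\ff$ as a Lie algebra.

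The following lemma lets us treat all choices of $\fg_0$ together. Its proof uses
the standard analysis of isotropic ideals \cite{mr}.

\begin{lemma}
The algebra $\fg_0$ contains a positive subalgebra $\fs\cong su(2)$. Every element
of $\fg_0$ with elliptic adjoint action is conjugate, by a gauge transformation, to
an element of $\fs$.
\end{lemma}

Let $\fs$ be the projection to $\fg_0$ of the $su(2)$ above. It is positive, so
$\fs^\perp\subset\fg$ is negative definite. An $\fs$-invariant subspace without
negative vectors projects injectively to $\fs$, and so has dimension $0$ or $3$. By
the maximality of $\ff$, the algebra $\fg_0$ has no nonzero negative definite ideal.
In particular it has no center, since the center is orthogonal to $[\fs,\fs]=\fs$.

Suppose first that $\fg_0$ is semisimple. Each simple ideal has an $\fs$-invariant
maximal positive subspace, which must have dimension three. So $\fg_0$ is simple.
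If it is a complex algebra, its invariant forms have split signature, and it is
$sl(2,\CC)$. Otherwise the scalar product is a negative multiple of the Killing
form, and every compact subalgebra is positive. In both cases $\fs$ is maximal
compact, which proves the claim.

Otherwise, let $\fj$ be a minimal nonzero abelian ideal. The ideal
$\fj\cap\fj^\perp$ is nonzero, since a nondegenerate $\fj$ would be central. So
$\fj$ is null and has dimension three. It follows that $\fg_0=\fs\ltimes\fj^\perp$
and $[\fj,\fj^\perp]=0$. The quotient $\fj^\perp/\fj$ is negative definite, hence
reductive, and the radical $\fr$ of $\fg_0$ is the preimage of its center.

Intersect a Levi factor of $\fg_0$ with $\fj^\perp$. The result is a semisimple
ideal of the Levi factor which acts trivially on $\fj$ and on $\fr/\fj$, hence on
$\fr$. It is therefore a negative definite ideal of $\fg_0$, and vanishes. Thus
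$\fr=\fj^\perp$ and $[\fr,\fr]\subset\fj$.

Now take an elliptic element $\sigma+\rho$, with $\sigma\in\fs$ and $\rho\in\fr$.
Conjugating first by $\exp\fr$ and then by $\exp\fj$, we remove the part of $\rho$
in the image of $\ad\sigma$. Then $\ad\rho$ is nilpotent and commutes with the
semisimple operator $\ad\sigma$. Uniqueness of the Jordan decomposition gives
$\ad\rho=0$, so $\rho=0$. This proves the lemma.

We use the unit of length and $SO(1,1)$ to normalize the couplings. Choose unit
vectors $t\in(T_+)_\CC$ and $\epsilon,I\in\fs_\CC$, with $I^\dagger=I$, such that
\[
Qt=t,\qquad [I,\epsilon]=\epsilon,\qquad [\epsilon,\epsilon^\dagger]=I .
\]
On $\ff_\CC$ set $\langle u,v\rangle=-(u,v)$. Let $T_q\subset T_\CC$ be the
eigenspace of $Q$ with eigenvalue $q$. Let $\cQ$ be the set of positive eigenvalues
of $Q$ on the orthogonal complement of $T_+$ in $T$.

The point $\Pi_0=T_+\oplus\fs$, $\Sigma=1$ will be the ultraviolet vacuum, with
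$W=1/2$. In the standard dictionary \cite{bct}, $\ff$ is its flavor algebra and the
Chern--Simons couplings identify the norm with that of section 2. A tensor multiplet
of charge $q$ is dual to a Coulomb branch operator of dimension $1+q$.

\subsection{Solution of the vacuum equations}

\begin{theorem}
{\rm(a)} Every supersymmetric $AdS_5$ vacuum gives, after a gauge transformation, an
admissible solution of {\rm(\ref{pair})}. Its R-symmetry is $R=r_1Q+\ad(r_2I+h)$,
and its central charge relative to the ultraviolet vacuum is {\rm(\ref{afun})}.

{\rm(b)} Every admissible solution arises from a vacuum. With $p=4/(3D)$ and
$q=r_2/r_1$, it is given by $x=r_1$, $K=r_2I+h$ and
\begin{equation}
Z_1=z_1+\sqrt p\,u_1,\qquad Z_2=z_2+\sqrt{pr_2}\,\epsilon+\sqrt p\,u_2 .
\label{sol}
\end{equation}
Here $z_1\in T_1$ and $z_2\in T_q$ are any vectors satisfying
\begin{equation}
(z_1,z_1)=1+p|u_1|^2,\qquad (z_1,z_2)=p\langle u_1,u_2\rangle,\qquad
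(z_2,z_2)=-\frac{\Omega}{3D}.
\label{gram}
\end{equation}

{\rm(c)} If the gauge group is compact, every supersymmetric vacuum is gauge
equivalent to one of the form {\rm(\ref{sol})}.
\end{theorem}

We begin with (a). The operator $iR$ preserves the definite spaces $\Pi$ and
$\Pi^\perp$, so it is elliptic. On $\fg$ it is a multiple of $\ad e_5$, and
$e_5\in\fg$. By the lemma we may assume that
\[
K=yI+h,\qquad y\geq0,\qquad h=h^\dagger\in\ff_\CC .
\]
Since $(K,K)=y^2-|h|^2>0$, we have $y>0$.

Now $iR$ also preserves $\Pi_0$, on which $R$ has eigenvalues $0,\pm x,\pm y$.
Orthogonal projection from $\Pi$ to $\Pi_0$ is an isomorphism and commutes with $R$.
We may therefore label the $Z_i$ so that $|r_1|=x$ and $|r_2|=y$.

Write $Z_i=z_i+y_i$, with $z_i\in T_\CC$ and $y_i\in\fg_\CC$. The second line of
(\ref{vac}) gives two sum rules,
\begin{equation}
\sum_ir_i(z_i,z_i)=\frac23,\qquad \sum_ir_i(y_i,y_i)=\frac43 .
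\label{sum}
\end{equation}
If $r_1$ or $r_2$ is negative, then $x\neq y$, because $r_1+r_2=2$. In that case
$y_1$ and $z_2$ are orthogonal to $\Pi_0$. Their norms are non-positive, so $z_1$ and
$y_2$ have norm at least one. Then $r_1<0$ contradicts the first sum rule and $r_2<0$
contradicts the second. Hence
\[
x=r_1,\qquad y=r_2,\qquad (K,K)=D>0 .
\]
Equation (\ref{radius}) now gives $(2W)^{-3}=\frac{27}{32}r_1D$, which is (\ref{afun}).

Decompose $y_i=\psi_i+\sqrt p\,u_i$ along $\fg_0\oplus\ff$. The $\ff$-components of
(\ref{vac}) are precisely (\ref{pair}). The $\fg_0$-component of the moment map
equation, paired with $r_2I$, gives
\[
r_1(\psi_1,\psi_1)+r_2(\psi_2,\psi_2)=pr_2^2 .
\]
Insert this into $(Z_2,Z_2)=1$ and use $pA-1=\Omega/3D$. The result is
\begin{equation}
(z_2,z_2)=-\frac{\Omega}{3D}+\frac{r_1}{r_2}(\psi_1,\psi_1).
\label{key}
\end{equation}
It remains to deduce (\ref{adm}).

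Suppose $r_1\neq r_2$. Then $z_2$ lies in the negative definite space $T_q$, where
$q=r_2/r_1$. If $\psi_1=0$, equation (\ref{key}) is exactly the required condition.
If $\psi_1\neq0$, it is a vector of $\ad I$-weight $r_1/r_2\neq1$. It is thus
orthogonal to $\fs$ and has negative norm. A positive weight of $su(2)$ is at least
$1/2$, so $r_1\geq2/3$, and (\ref{omega}) gives $\Omega\geq0$. Then (\ref{key}) shows
that $z_2\neq0$, so $q\in\cQ$.

Suppose $r_1=r_2=1$. Then $\Omega=A+3B>0$, and we must show that $1\in\cQ$. If not,
$T_1=\CC t$, and a unitary rotation of $Z_1,Z_2$ sets $z_2=0$. By (\ref{sum}),
$(z_1,z_1)=2/3$. So $y_1$ and $y_2$ are orthogonal, with norms $1/3$ and $1$. This is
impossible, since the eigenspace $R=1$ of $\fg_\CC$ has only one positive direction.
Part (a) follows.

Before proving (b) we settle the orientation. In any vacuum the span of $Z_1,Z_2$
projects onto the span of $t,\epsilon$, and $K$ projects to a positive multiple of
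$I$. The frame therefore has the orientation defined by $(t,\epsilon,I)$. Since one
vacuum exists by assumption, this is the orientation of the scalar manifold.

Now take an admissible solution. We first check that (\ref{gram}) can be solved. If
$q\neq1$, then $\langle u_1,u_2\rangle=0$, since the $u_i$ have different eigenvalues
under $\ad h$. We take $z_1$ along $t$, and (\ref{adm}) provides $z_2$. If $q=1$, then
$\Omega>0$ and $1\in\cQ$. We take $z_1$ along $t$ and fix the $t$-component of $z_2$
from the middle equation. The last equation is then solved by adding a vector from the
negative part of $T_1$.

With (\ref{gram}), the vectors (\ref{sol}) satisfy $(Z_i,Z_j)=\delta_{ij}$ and
$RZ_i=r_iZ_i$. Since $r_i>0$ and $RK=0$, invariance under $R$ gives
\[
Z_i\cdot Z_j=Z_i\cdot K=QZ_1\cdot Z_2=0 .
\]
So $Z_1,Z_2,K$ define a frame of a positive five-plane, with the correct orientation.
By (\ref{pair}),
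\[
[Z_1,Z_2]=0,\qquad \sum_i[Z_i,Z_i^\dagger]=p(r_2I+h)=\frac{4K}{3(K,K)} .
\]
This implies the second sum rule in (\ref{sum}). The first follows from $r_1+r_2=2$,
and it is the last equation of (\ref{vac}). This proves (b).

For (c), a compact gauge group has $\fg_0=\fs$, so each $\psi_i$ is a multiple of
$\epsilon$. If $r_1\neq r_2$, then $\psi_1=0$. If $r_1=r_2$, we arrange this by a
unitary rotation of the $Z_i$. The moment map equation then gives
$\psi_2=\sqrt{pr_2}\,\epsilon$ up to a phase, which we absorb in $Z_2$. Orthonormality
is (\ref{gram}). This completes the proof.

\medskip
Let us compare the two sides. By Theorems 1 and 2, {\em the central charges of the
supersymmetric vacua are exactly the positive values of $a_*$ for the deformations}
(\ref{deform}). There are finitely many in each model, and the noncompact generators
of $\fg_0$ add none. The R-symmetries agree, and the subgroup of $F$ fixing $u_1$ and
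$u_2$ is unbroken in (\ref{sol}). From (\ref{afun}), no vacuum has a larger central
charge than the ultraviolet one. A vacuum with $r_1\geq1$ has $c_{IR}/c_{UV}\leq27/32$,
with equality only for the solution of \cite{klm}.

At a vacuum with sixteen supercharges, $\alpha=\beta$ has rank two. This gives
$Z_1\in T_\CC$ and $r_1=2/3$. Every vacuum with $u_1\neq0$ therefore preserves exactly
eight supercharges.

In particular, the gauging $U(1)\times SU(2)\times SU(2)$ always has the vacuum
(\ref{mass}), even without tensor multiplets. It is missing from the lists in
\cite{dk,karn}, although it lies in the nine-scalar sector considered in \cite{karn}.
It is therefore worth checking directly. Take
\[
Z_1=\cosh\chi\;t+\sinh\chi\;\frac{u_1}{|u_1|},\qquad Z_2=\epsilon,\qquad
-ie_5=\cosh\phi\;I+\sinh\phi\;\frac J\lambda .
\]
The superpotential is
\[
6W=\Sigma^2\cosh^2\chi
+\frac2\Sigma\Big(\cosh\phi-\frac1\lambda\sinh\phi\,\sinh^2\chi\Big).
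\]
It is stationary at
\[
\tanh\phi=\frac{\lambda}{1+s},\qquad \sinh^2\chi=\lambda\tanh\phi,\qquad
\Sigma^3=\frac2\lambda\sinh\phi .
\]
For $\lambda=1$ the model is the $\mathbb Z_2$-invariant sector of maximal supergravity
\cite{cgwz}, restricted to vanishing tensor multiplets. We find $\chi=\frac12\log3$ and
$(2W)^{-3}=27/32$. This is the vacuum of \cite{kpw}, as comment (iii) requires.

Our statements concern five-dimensional vacua. We have not constructed the domain walls
that end on the new ones, and a general gauging need not have a string theory origin.
It would be interesting to know whether the domain wall sourced by $(m,v,b)$ performs
the degeneration of Theorem 1(b), and whether the vacua built from Young diagrams can
be realized with flavor branes.

\end{document}
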